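\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[0]{label={\rm (\roman*)},leftmargin=*,itemsep=.2ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
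\newcommand{\pfpart}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\smallskip}
\numberwithin{equation}{section}

\begin{document}

\title{Inner Lie algebras of axial algebras of Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic $0$, the inner Lie algebra of a finite-dimensional simple axial algebra of Jordan type $\eta\neq\frac12$ and dimension greater than $3$ is a full orthogonal Lie algebra, independent of the generating axes. We also answer three questions of Gorshkov on inner Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

An axial algebra is a commutative algebra generated by a set $X$ of idempotents, its \emph{axes}, whose multiplication operators are diagonalizable and obey a fusion law. The algebras of \emph{Jordan type $\eta$}, due to Hall, Rehren and Shpectorov \cite{HRS}, have the eigenvalues $1$, $0$ and $\eta$. The standard examples are Jordan algebras, where $\eta=\frac12$, and the Matsuo algebras of $3$-transposition groups, which exist for each $\eta\neq0,1$.

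In a Jordan algebra, the operators
\[ D_{a,b}\colon x\mapsto a(bx)-b(ax) \]
are derivations, and they span its Lie algebra of inner derivations. Desmet \cite{Des} used these operators to measure how far an algebra of Jordan type $\frac12$ is from being a Jordan algebra. For an arbitrary axial algebra $(A,X)$, Gorshkov and Shpectorov \cite{GS} define the \emph{inner Lie algebra} $DA_X$ as the Lie subalgebra of $\End(A)$ generated by the $D_{a,b}$ with $a,b\in X$. Their list of open problems contains the following questions of Gorshkov \cite[Problems 3.17, 3.18 and 3.20]{GS}.

\begin{question}\leavevmode
\begin{enumerate}[label={\rm (\alph*)}]
\item Is $DA_X$ independent of $X$? In particular, is it unchanged when $X$ is replaced by its closure $\bar X$ under the Miyamoto involutions?
\item Are $\Aut(A)$ and $\Aut(DA_X)$ isomorphic?
\item Does simplicity of $A$ imply simplicity of $DA_X$, and conversely?
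\end{enumerate}
\end{question}

Outside the Jordan case, the $D_{a,b}$ are usually not derivations, so the multiplication table gives no direct control over their commutators. We know of no earlier computation of $DA_X$ for the Matsuo algebras with $\eta\neq\frac12$. We carry it out for every generating set.

\begin{main}
Let $A$ be a finite-dimensional simple primitive axial algebra of Jordan type $\eta\neq\frac12$ over a field of characteristic $0$, with $\dim A>3$. Let $A^0=1^\perp$ if $A$ is unital, and $A^0=A$ otherwise. Then
\[ DA_X=\so(A^0) \]
for every generating set of axes $X$. This Lie algebra is simple.
\end{main}

Orthogonality refers to the Frobenius form of $A$. Thus (a) and the first half of (c) have a positive answer for all these algebras, whereas (b) has a negative answer for all of them (Corollary~\ref{co:aut}).

In Theorem~\ref{th:main} we drop both simplicity and finite dimension. An additional term then appears, and it can depend on $X$. As a result, (a) has a negative answer in general, even for Matsuo algebras: passing to the closure can raise the dimension of the inner Lie algebra from $\binom{n+1}2$ to $(3^n-1)/2$ (Example~\ref{ex:affine}). The converse in (c) fails as well (Example~\ref{ex:S4}).

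The proof does not use the classification of $3$-transposition groups. We write $D_{a,b}$ as a multiple of a commutator of Miyamoto involutions plus an operator of rank at most $2$. In a suitable Lie expression in two such operators, the involutions cancel. This leaves a copy of $\so_5$ or $\so_8$ acting on a small subspace, which we then enlarge to $A^0$.

The hypothesis $\eta\neq\frac12$ is needed. For example, the Jordan algebra of symmetric $n\times n$ matrices has dimension $\binom{n+1}2$, and its derivation algebra is only $\so_n$. We do not determine $DA_X$ for $\eta=\frac12$ or in positive characteristic.

\section{Algebras of Jordan type and their Fischer spaces}

We fix a field $\F$ of characteristic $0$ and $\eta\in\F\setminus\{0,1,\frac12\}$, and we put
\[ k:=\eta/2,\qquad\text{so that}\quad k\notin\{0,\tfrac12,\tfrac14\}. \]
Operators act on the left.

\begin{definition}
Let $A$ be a commutative, not necessarily associative, $\F$-algebra.
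\begin{enumerate}
\item An \emph{axis} is a non-zero idempotent $a$ such that $A=\F a\oplus A_0\oplus A_\eta$, where $\ad_a\colon x\mapsto ax$ acts on $A_\lambda$ as $\lambda$, and
\[ A_0A_0\subseteq A_0,\qquad A_0A_\eta\subseteq A_\eta,\qquad A_\eta A_\eta\subseteq\F a\oplus A_0 . \]
\item The \emph{Miyamoto involution} $\tau_a$ is the automorphism that fixes $\F a\oplus A_0$ and negates $A_\eta$.
\item If a set $X$ of axes generates $A$, then $(A,X)$ is a \emph{primitive axial algebra of Jordan type $\eta$}. We put
\[ G:=\langle\tau_a\mid a\in X\rangle,\qquad G^+:=\langle\tau_a\tau_b\mid a,b\in X\rangle,\qquad \bar X:=G(X). \]
\item We call $(A,X)$ \emph{connected} if the graph on $X$ that joins $a$ and $b$ when $ab\neq0$ is connected.
\end{enumerate}
\end{definition}

We have $g\tau_ag^{-1}=\tau_{g(a)}$ for $g\in\Aut(A)$. Since $\tau_a$ fixes $a$, we also have $\bar X=G^+(X)$. We need the following known facts.

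\begin{proposition}\label{pr:known}
Let $(A,X)$ be a primitive axial algebra of Jordan type $\eta\neq\frac12$.
\begin{enumerate}
\item The set $\bar X$ spans $A$.
\item There is a unique symmetric bilinear form on $A$, the \emph{Frobenius form}, with $(xy,z)=(x,yz)$ for all $x,y,z\in A$ and $(a,a)=1$ for all axes $a$. It is $G$-invariant, and for each axis $a$,
\begin{equation}\label{eq:ad}
ax=k(x-\tau_ax)+(a,x)a .
\end{equation}
\item Let $a,b\in\bar X$ be distinct. Then either $ab=0$, $(a,b)=0$ and $\tau_ab=b$, or else $(a,b)=k$, the axis $c:=\tau_ab=\tau_ba$ differs from $a$ and $b$, and $ab=k(a+b-c)$. In the second case we call $\{a,b,c\}$ a \emph{line}.
\item If $(A,X)$ is connected, then $\bar X$ is a \emph{Fischer space}: two distinct intersecting lines generate a dual affine plane of order $2$ or an affine plane of order $3$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i) and (iii), see \cite[Theorem 1.1 and Corollary 1.2]{HRS}. For (ii), see \cite[Lemma 3.3 and Theorem 4.1]{HSS}. By \cite[Theorem 5.4]{HRS} and \cite[Theorem 2.1]{HSS}, the map $a\mapsto\tau_a$ identifies $\bar X$ with a class of $3$-transpositions if $X$ is connected and $|X|>1$. This gives (iv); see \cite{CH}.
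\end{proof}

Conversely, the formulas in (iii) define a primitive axial algebra of Jordan type $\eta$ on the vector space whose basis is any given Fischer space. This is its \emph{Matsuo algebra}.

A simple algebra is connected. Indeed, suppose that $X$ is partitioned into non-empty sets $X_1$ and $X_2$ with $X_1X_2=0$. By (iii), $\bar X=\bar X_1\cup\bar X_2$ and $\bar X_1\bar X_2=0$, so by (i), the span of $\bar X_1$ is a proper non-zero ideal. The Frobenius form of a simple algebra is non-degenerate, because its radical $A^\perp$ is a proper ideal.

\section{Method}

For the rest of the paper, $(A,X)$ is a connected primitive axial algebra of Jordan type $\eta$.

\begin{definition}\leavevmode
\begin{enumerate}
\item We let $A^0$ be the span of the differences $a-b$ with $a,b\in\bar X$. (For simple algebras, we will see that this agrees with the Main Theorem.)
\item For $u,v\in A$, we let $u\wedge v$ be the operator $x\mapsto(v,x)u-(u,x)v$. For a subspace $W$ of $A$, we let $\Lambda^2W\subseteq\End(A)$ be the span of the $u\wedge v$ with $u,v\in W$.
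\item For a cyclically ordered line $\ell=(a,b,c)$, we put $V_\ell:=\langle a-c,b-c\rangle$ and
\[ \rho_\ell:=\tau_a\tau_b,\quad R_\ell:=\rho_\ell-\rho_\ell^{-1},\quad \omega_\ell:=(a-c)\wedge(b-c),\quad E_\ell:=kR_\ell+\omega_\ell . \]
\end{enumerate}
\end{definition}

The automorphism $\rho_\ell$ has order $3$ and maps $a\mapsto b\mapsto c\mapsto a$. The operators $R_\ell$, $\omega_\ell$ and $E_\ell$ are skew for the Frobenius form, and they change sign when $\ell$ is reversed. For every skew operator $T$, we have
\begin{equation}\label{eq:wedge}
[T,u\wedge v]=Tu\wedge v+u\wedge Tv .
\end{equation}
If $W$ is finite-dimensional and non-degenerate, then $\Lambda^2W$ is $\so(W)$, extended by zero on $W^\perp$.

De Medts, Rowen and Segev \cite{DRS} used \eqref{eq:ad} to replace products by words in the Miyamoto involutions. The same replacement puts $D_{a,b}$ into a convenient form.

\begin{lemma}\label{le:D}
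Let $a,b\in\bar X$ be distinct. If $ab=0$, then $D_{a,b}=0$. If $\ell=(a,b,c)$ is a line, then $D_{a,b}=kE_\ell$.
\end{lemma}
\begin{proof}
Write $\pi_a\colon x\mapsto(a,x)a$. By \eqref{eq:ad}, $\ad_a=k(1-\tau_a)+\pi_a$, so
\begin{align*}
D_{a,b}&=k^2[\tau_a,\tau_b]-k[\tau_a,\pi_b]-k[\pi_a,\tau_b]+[\pi_a,\pi_b]\\
&=k^2[\tau_a,\tau_b]+k\,b\wedge\tau_ab+k\,\tau_ba\wedge a+(a,b)\,a\wedge b .
\end{align*}
If $ab=0$, all four terms vanish. Otherwise $[\tau_a,\tau_b]=\tau_a\tau_b-\tau_b\tau_a=R_\ell$, and $b\wedge c+c\wedge a+a\wedge b=\omega_\ell$.
\end{proof}

The next lemma lets us return from $R_\ell$ to the group element $\rho_\ell$.

\begin{lemma}\label{le:rho}
Let $\ell$ be a line.
\begin{enumerate}
\item Each $R_\ell$-invariant subspace of $A$ is $\rho_\ell$-invariant.
\item If a subspace $\g$ of $\End(A)$ satisfies $[R_\ell,\g]\subseteq\g$, then $\rho_\ell\,\g\,\rho_\ell^{-1}=\g$.
\end{enumerate}
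\end{lemma}
\begin{proof}
Part (i) follows from $\rho_\ell=1+\frac12(R_\ell+R_\ell^2)$. For (ii), we may assume that $\F$ contains a primitive cube root of unity $\zeta$. For $j\in\{-1,0,1\}$, let $A(j)$ be the $\zeta^j$-eigenspace of $\rho_\ell$. Then $R_\ell$ acts on $A(j)$ as $j(\zeta-\zeta^2)$. On $\Hom(A(i),A(j))$, the map $[R_\ell,\cdot\,]$ is the scalar $(j-i)(\zeta-\zeta^2)$, and conjugation by $\rho_\ell$ is the scalar $\zeta^{j-i}$. By interpolation, the second map is a polynomial in the first.
\end{proof}

To enlarge orthogonal subalgebras, we use an elementary observation which is valid for degenerate forms too.

\begin{lemma}\label{le:grow}
Assume that $\F$ is algebraically closed, and let $\g$ be a Lie algebra of skew operators on $A$. Let $P$ be a non-degenerate $2$-dimensional subspace and let $g\in P^\perp$ with $(g,g)\neq0$. If $\g$ contains $\Lambda^2P$ and $P\wedge g$, then there is a $\g$-invariant subspace $W\supseteq P+\F g$ with $\Lambda^2W\subseteq\g$.
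\end{lemma}
\begin{proof}
Choose a basis $x,y$ of $P$ with $(x,x)=(y,y)=0$ and $(x,y)=1$. Let $H:=x\wedge y$ and
\[ U:=\{u\in P^\perp\mid x\wedge u\in\g\},\qquad U':=\{u\in P^\perp\mid y\wedge u\in\g\}. \]
For $u\in U$ and $u'\in U'$, we have $[x\wedge u,y\wedge u']=-u\wedge u'-(u,u')H$. Hence $U\wedge U'\subseteq\g$.

Let $T\in\g$. Since $T$ is skew, $Tx=\lambda x+v$ and $Ty=-\lambda y+w$ with $v,w\in P^\perp$. Then
\[ [T,H]=v\wedge y+x\wedge w,\qquad [H,[T,H]]=-v\wedge y+x\wedge w, \]
so $v\in U'$ and $w\in U$. For $u\in U$, we have
\[ [T,x\wedge u]=\lambda\,x\wedge u+v\wedge u+x\wedge Tu . \]
Thus $x\wedge Tu\in\g$, that is, $Tu\in P+U$. In the same way, $TU'\subseteq P+U'$.

Apply the last inclusion to $T=u\wedge g$, where $u\in U$, and to the vector $g\in U'$. We get $(g,g)u-(u,g)g\in P+U'$, so $u\in U'$. By symmetry $U=U'$, and we can take $W:=P+U$.
\end{proof}

\section{Two intersecting lines}

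In this section, $\F$ is algebraically closed, and $\ell$ and $m$ are distinct lines through a point $a$. We let $\Pi$ be the plane that they generate, $V$ the span of the differences of points of $\Pi$, and $\h\subseteq\End(A)$ the Lie algebra generated by $E_\ell$ and $E_m$.

\begin{proposition}\label{pr:dual}
If $\Pi$ is dual affine, then $V$ is non-degenerate of dimension $5$, and $\Lambda^2V\subseteq\h$.
\end{proposition}
\begin{proof}
Label the points so that the lines of $\Pi$ are
\[ \ell=(a,b,c),\qquad m=(a,b',c'),\qquad (a',b,c'),\qquad (a',b',c). \]
Put $\theta:=1-\eta=1-2k$. The following vectors form an orthogonal basis of $V$. We list their norms and their signs under $\tau_a$ and $\tau_{a'}$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|cc}
\text{vector}&\text{norm}&\tau_a&\tau_{a'}\\ \hline
e=a-a'&2&+&+\\
h=2a+2a'-b-b'-c-c'&12\theta&+&+\\
p=b+c-b'-c'&4&+&-\\
q=b-c-b'+c'&4&-&+\\
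g=b-c+b'-c'&4\theta&-&-
\end{array}
\]
Let $Y:=E_\ell+E_m$ and $Z:=E_\ell-E_m$. We claim that, as operators on all of $A$,
\begin{equation}\label{eq:key}
[Y,[Z,[Y,Z]]]=-3\eta(1-\eta)(1-2\eta)\;e\wedge h .
\end{equation}

\pfpart{Step 1}{The left side of \eqref{eq:key} is a multiple of $e\wedge h$.}

The Miyamoto involutions of the points of $\Pi$ are the images of the six transpositions under a homomorphism $\Sym(4)\to G$. The elements $s-s^{-1}$ with $s\in\Alt(4)$ span a Lie subalgebra of the group algebra, and its image is spanned by the $R_n$, where $n$ runs over the lines of $\Pi$. By \eqref{eq:wedge}, the space $\sum_n\F R_n+\Lambda^2V$ is therefore a Lie algebra. It contains $\h$.

Let $K=\langle\tau_a,\tau_{a'}\rangle$ act by conjugation. Each line of $\Pi$ is reversed by $\tau_a$ or by $\tau_{a'}$, so each $R_n$ has average zero under $K$. By the table, the $K$-fixed part of $\Lambda^2V$ is $\F\,e\wedge h$. Hence each $K$-fixed element of $\h$ is a multiple of $e\wedge h$. Now $Y$ has signs $(-,-)$ and $Z$ has signs $(-,+)$, so the left side of \eqref{eq:key} is fixed by $K$.

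\pfpart{Step 2}{Computation of the scalar.}

From the definition of $E_\ell$, we get
\[ E_\ell a=(2k-1)(b-c),\qquad E_\ell a'=k(b-c+b'-c'), \]
together with the formulas obtained by permuting the letters $a,b,c$ cyclically. Interchanging $b\leftrightarrow b'$ and $c\leftrightarrow c'$ gives the formulas for $E_m$. In our basis, they read as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccccc}
&e&h&p&q&g\\ \hline
Y&-g&3(1-2\theta)g&\theta q&-\theta p&2\theta e+(2\theta-1)h\\
Z&-\theta q&-3\theta q&g&2\theta e+h&-\theta p
\end{array}
\]
Thus $[Y,Z]p=(1-\theta)(2\theta e-h)$ and $[Y,Z]g=\theta(7\theta-3)q$. For $Y':=[Z,[Y,Z]]$, we obtain
\[ Y'g=4\theta\bigl(\theta(3\theta-1)e+(2\theta-1)h\bigr), \]
and so
\begin{equation}\label{eq:det}
Yg\wedge Y'g=12\theta^2(1-\theta)(2\theta-1)\,e\wedge h\neq0 .
\end{equation}
Let $P:=\langle e,h\rangle$. Each $S\in\{Y,Y'\}$ is skew, preserves $V$ and has signs $(-,-)$. Therefore
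\begin{equation}\label{eq:S}
Sx=-\frac{(x,Sg)}{4\theta}\,g\qquad\text{for all }x\in P.
\end{equation}
It follows that $[Y,Y']$ agrees on $P$ with $-\frac1{4\theta}\,Yg\wedge Y'g$. Together with Step~1, this proves \eqref{eq:key}.

\pfpart{Step 3}{Conclusion.}

By \eqref{eq:key}, $\Lambda^2P\subseteq\h$. By \eqref{eq:wedge} and \eqref{eq:S},
\[ [S,e\wedge h]=\tfrac1{4\theta}\bigl((e,Sg)h-(h,Sg)e\bigr)\wedge g\qquad\text{for }S\in\{Y,Y'\}. \]
These two elements span $P\wedge g$ by \eqref{eq:det}. Lemma~\ref{le:grow} gives an $\h$-invariant subspace $W$ that contains $e$, $h$ and $g$, with $\Lambda^2W\subseteq\h$. It also contains $Ze=-\theta q$ and $Zg=-\theta p$, so $V\subseteq W$.
\end{proof}

\begin{proposition}\label{pr:affine}
If $\Pi$ is affine and $\eta\neq2$, then $V$ is non-degenerate of dimension $8$, and $\Lambda^2V\subseteq\h$.
\end{proposition}
\begin{proof}
Identify $\Pi$ with $\F_3^2$ so that $\ell$ and $m$ are the coordinate axes. Let $\delta_0,\delta_1,\delta_2$ be the standard basis of $\F^3$, and let $\one$ be their sum. On linear combinations of points of $\Pi$ with coefficient sum $0$, the Frobenius form is $1-k$ times the standard form. As $k\neq1$, we can identify $V$ with the non-degenerate subspace $(\one\otimes\one)^\perp$ of $\F^3\otimes\F^3$. On $V$, we then have
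\[ E_\ell=R\otimes N,\qquad E_m=N\otimes R, \]
where $R\delta_i=\delta_{i+1}-\delta_{i-1}$ and $N=\operatorname{diag}(2k-1,k,k)$.

\pfpart{Step 1}{The $\h$-module $V$ is irreducible.}

Let $Q$ be the orthogonal projection of $\F^3$ onto $\F\one$. The plane $B:=\one^\perp$ has a basis $\chi,\bar\chi$ of eigenvectors of $R$, with eigenvalues $\pm\sqrt{-3}$ and with $\delta_0$-coordinate $1$. The operator $E_\ell$ is semisimple on $V$, and $N$ is invertible, so the projection $Q\otimes1$ onto its kernel is a polynomial in $E_\ell$. Likewise, $1\otimes Q$ is a polynomial in $E_m$. Moreover,
\[ (1\otimes Q)E_\ell(1\otimes Q)=\tfrac{4k-1}3\,R\otimes Q, \]
and $4k\neq1$. So the associative algebra generated by $1$, $E_\ell$ and $E_m$ on $V$ contains $R\otimes Q$, and by symmetry $Q\otimes R$. It therefore contains their spectral projections, of rank $1$, onto the lines spanned by $\chi\otimes\one$, $\bar\chi\otimes\one$, $\one\otimes\chi$ and $\one\otimes\bar\chi$.

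Let $W$ be a submodule of $V$. Either the first projection is non-zero on $W$, and $\chi\otimes\one\in W$, or it is zero on $W$, and $\bar\chi\otimes\one$ lies in the submodule $V\cap W^\perp$. By the symmetry between $\chi$ and $\bar\chi$, it suffices to show that $\chi\otimes\one\in W$ forces $W=V$.

Since $N\one=k\one+(k-1)\delta_0$, applying $E_\ell$ shows that $\chi\otimes\delta_0\in W$. Next,
\[ (Q\otimes1)E_m(\chi\otimes\delta_0)=\tfrac{k-1}3\,\one\otimes o,\qquad\text{where }o:=\delta_1-\delta_2 . \]
As $o$ is not an eigenvector of $R$, we get $\one\otimes B\subseteq W$. The same argument with the two factors interchanged gives $\delta_0\otimes B\subseteq W$ and $B\otimes\one\subseteq W$, and then $B\otimes\delta_0\subseteq W$. Put $v:=3\delta_0-\one$, so that $B=\langle v,o\rangle$. Then $W$ contains $v\otimes B$, $B\otimes v$ and $E_\ell(v\otimes o)=3k\,o\otimes o$. Hence $W=V$.

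\pfpart{Step 2}{The restriction of $\h$ to $V$ is $\so(V)$.}

An irreducible subalgebra of $\so_8$ is semisimple. By the representation theory of semisimple Lie algebras, a proper one is $\mathfrak{sl}_3$ on its adjoint module, or $\so_7$ on its spin module, or is contained in $\mathfrak{sl}_2\oplus\mathfrak{sp}_4$ acting on $\F^2\otimes\F^4$. In each case, the eigenvalues of a semisimple element can be listed as $\pm\lambda_1,\dots,\pm\lambda_4$ with $\lambda_1+\dots+\lambda_4=0$. The respective lists are
\begin{gather*}
(x,\ y,\ -x-y,\ 0),\qquad (x+y+z,\ x-y-z,\ -x+y-z,\ -x-y+z),\\
(x+y,\ x-y,\ -x+z,\ -x-z).
\end{gather*}
For $E_\ell/\sqrt{-3}$, the $\lambda_i$ are $2k-1$, $k$, $k$ and $0$, up to sign. A vanishing signed sum would give $2k-1\in\{0,2k,-2k\}$, so $k\in\{\frac12,\frac14\}$. This is excluded.

\pfpart{Step 3}{Conclusion.}

The decomposition $A=V\oplus V^\perp$ is $\h$-invariant, and $\omega_\ell$ and $\omega_m$ vanish on $V^\perp$. Each of $\rho_\ell$, $\rho_m$, $\rho_\ell\rho_m$ and $\rho_\ell^{-1}\rho_m$ is of the form $\tau_x\tau_y$ with $x,y\in\Pi$, so its cube is $1$. Hence $\langle\rho_\ell,\rho_m\rangle$ is a quotient of the group
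\[ \langle s,t\mid s^3,\ t^3,\ (st)^3,\ (s^{-1}t)^3\rangle \]
of order $27$, whose irreducible representations have degree $1$ or $3$. The restriction of $\h$ to $V^\perp$ thus embeds in a direct sum of copies of $\mathfrak{gl}_1$ and $\mathfrak{gl}_3$, and has no quotient isomorphic to $\so_8$.

Let $\h_0$ be the kernel of the action of $\h$ on $V^\perp$. By Step~2 and the last paragraph, $\h_0$ restricts to a non-zero ideal of the simple Lie algebra $\so(V)$. So $\h_0=\Lambda^2V$.
\end{proof}

\section{Inner Lie algebras of axial algebras of Jordan type}

We now combine the local results. Let $\LL$ be the set of lines that contain at least two points of $X$, and let $\rr_X$ be the Lie algebra generated by the $R_\ell$ with $\ell\in\LL$. Equivalently, $\rr_X$ is generated by the operators $\tau_a\tau_b-\tau_b\tau_a$ with $a,b\in X$.

\begin{theorem}\label{th:main}
Let $(A,X)$ be a connected primitive axial algebra of Jordan type $\eta\neq\frac12$ in characteristic $0$, with $3<\dim A\leq\infty$. Then
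\[ DA_X=\Lambda^2A^0+\rr_X . \]
\end{theorem}
\begin{proof}
Both sides commute with extension of scalars, so let $\F$ be algebraically closed. By Lemma~\ref{le:D}, $\g:=DA_X$ is generated by the $E_\ell=kR_\ell+\omega_\ell$ with $\ell\in\LL$. The right side is a Lie algebra by \eqref{eq:wedge}, and $\omega_\ell\in\Lambda^2A^0$. So it suffices to prove that $\Lambda^2A^0\subseteq\g$.

Since $X$ is connected, any two lines of $\LL$ are joined by a chain of intersecting lines of $\LL$. For the same reason, the $\rho_\ell$ with $\ell\in\LL$ generate $G^+$, and $G^+$ is transitive on $\bar X$. Since $\dim A>3$, we have $|\LL|\geq2$.

A $G^+$-invariant subspace $W$ that contains $V_\ell$ for all $\ell\in\LL$ must contain $A^0$. Indeed, all points on lines of $\LL$ have the same image in $A/W$. This image is fixed by each $\rho_\ell$, hence by $G^+$, so it is the image of every point of $\bar X$.

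It is therefore enough to find a subspace $W$ such that
\begin{equation}\label{eq:goal}
\g W\subseteq W,\qquad \Lambda^2W\subseteq\g,\qquad V_\ell\subseteq W\ \text{ for all }\ell\in\LL .
\end{equation}
For then $\g$ contains $\omega_\ell$, and hence $R_\ell$, for all $\ell\in\LL$. By Lemma~\ref{le:rho}(i), $W$ is $G^+$-invariant, so $A^0\subseteq W$.

\pfpart{Case 1}{$\eta\neq2$.}

For distinct intersecting lines $\ell,m\in\LL$, write $V_{\ell m}$ for the space $V$ of the previous section. By Propositions~\ref{pr:dual} and~\ref{pr:affine}, $\g$ contains $\Lambda^2V_{\ell m}$, which acts irreducibly on $V_{\ell m}$. So a $\g$-invariant subspace that meets $V_{\ell m}$ non-trivially contains it, and in particular contains $V_\ell$ and $V_m$.

Apply Lemma~\ref{le:grow} with $P$ and $g$ inside one of the $V_{\ell m}$. The resulting subspace $W$ contains $V_\ell$. Moving along chains of intersecting lines, we obtain \eqref{eq:goal}.

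\pfpart{Case 2}{$\eta=2$.}

Now $k=1$ and each $V_\ell$ is totally isotropic, so $\omega_\ell^2=0$. Since $\omega_\ell$ commutes with $\rho_\ell$, the sum $E_\ell=R_\ell+\omega_\ell$ is the Jordan decomposition of the algebraic operator $E_\ell$. Thus $R_\ell$ and $\omega_\ell$ are polynomials in $E_\ell$, and $[R_\ell,\cdot\,]$ is a polynomial in $[E_\ell,\cdot\,]$. By Lemma~\ref{le:rho}, $G^+$ normalizes $\g$ and preserves every $\g$-invariant subspace.

If $A^0\subseteq A^\perp$, then $\Lambda^2A^0=0$ and we are done. Otherwise, since $A^\perp$ is $G^+$-invariant, there is $\ell\in\LL$ with $V_\ell\not\subseteq A^\perp$. Inner products of points are $0$ or $1$, so there are $a,b\in\ell$ and $a'\in\bar X$ with $(a',a)=0$ and $(a',b)=1$. Then $\ell$ and $a'$ generate a dual affine plane. Its second line through $a$ is $m:=\tau_{a'}\tau_a(\ell)$, and $E_m\in\g$ because $\tau_{a'}\tau_a\in G^+$. By Proposition~\ref{pr:dual} and Lemma~\ref{le:grow}, there is a $\g$-invariant subspace $W$ with $a-a'\in W$ and $\Lambda^2W\subseteq\g$.

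Let $n=(x,y,z)\in\LL$. By the transitivity of $G^+$, there is a point $x'$ with $(x,x')=0$ and $x-x'\in W$. Applying $\tau_x$ shows that $(x',y)=(x',z)$. If this value is $0$, then $R_n(x-x')=y-z$. If it is $1$, then $\omega_n(x-x')=z-y$. In both cases $y-z\in W$, and applying $\rho_n$ gives $V_n\subseteq W$. So \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The algebra is connected and its form is non-degenerate. A point of $\bar X$ is determined by its inner products with a basis chosen from $\bar X$. These lie in $\{0,k,1\}$, so $\bar X$ is finite. Each point is collinear with the same number $d$ of other points. For $s:=\sum_{b\in\bar X}b$ and $\gamma:=1+kd$, Proposition~\ref{pr:known}(iii) gives
\[ as=\gamma a\quad\text{and}\quad(a,s)=\gamma\qquad\text{for all }a\in\bar X. \]
If $\gamma\neq0$, then $1:=s/\gamma$ is an identity element, $A^0=1^\perp$, and $(1,1)=|\bar X|/\gamma\neq0$. If $\gamma=0$, then $s=0$, so $|\bar X|a=\sum_b(a-b)$ and $A^0=A$. In this case $A$ has no identity, because an identity would satisfy $(1,s)=|\bar X|$.

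Thus $A^0$ is the space in the statement, and it is non-degenerate. Each $R_\ell$ is skew and annihilates $(A^0)^\perp$, so $\rr_X\subseteq\Lambda^2A^0$. By Theorem~\ref{th:main}, $DA_X=\Lambda^2A^0=\so(A^0)$. Finally, $A^0\not\subseteq A^\perp=0$, so the proof of that theorem produces a subspace of $A^0$ of dimension $5$ or $8$. Hence $\so(A^0)$ is simple.
\end{proof}

\begin{corollary}\label{co:aut}
Under the hypotheses of the Main Theorem, $\Aut(A)$ is finite and $\Aut(DA_X)$ is infinite.
\end{corollary}
\begin{proof}
If $\delta$ is a derivation and $a$ is an axis, then $a\,\delta(a)=\frac12\delta(a)$, so $\delta(a)=0$. Hence the algebraic group of automorphisms of $A$ has trivial Lie algebra, and is finite. On the other hand, the infinite group $\mathrm{O}(A^0)/\{\pm1\}$ acts faithfully on $\so(A^0)$.
\end{proof}

For algebras that are not simple, a symmetry condition ensures stability under closure.

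\begin{corollary}\label{co:stable}
Under the hypotheses of Theorem~\ref{th:main}, suppose that every $G$-orbit of lines meets $\LL$. Then $DA_X=DA_{\bar X}$. This applies whenever $\bar X$ contains no affine plane.
\end{corollary}
\begin{proof}
The space $A^0$ is the same for $X$ and $\bar X$. By Lemma~\ref{le:rho}(ii), $G^+$ normalizes $\rr_X$. The groups $G$ and $G^+$ have the same orbits on lines, because $\tau_a$ preserves each line through $a$. So $\rr_X=\rr_{\bar X}$. Two lines of a dual affine plane are conjugate under $G$, so if there are no affine planes, then $G$ is transitive on lines.
\end{proof}

We end with the two counterexamples announced in the introduction.

\begin{example}\label{ex:affine}
Let $n\geq2$ and $\eta=2$, and let $A$ be the Matsuo algebra of the affine space $\F_3^n$. The set $X=\{0,e_1,\dots,e_n\}$ has closure $\F_3^n$, so it generates $A$. All inner products of points are $1$, so each $\omega_\ell$ is zero. By Lemma~\ref{le:D},
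\[ D_{a,b}=T_{b-a}-T_{a-b}, \]
where $T_v$ is the translation by $v$. These operators commute, and those belonging to distinct directions are linearly independent. Counting directions, we get
\[ \dim DA_X=\binom{n+1}2<\frac{3^n-1}2=\dim DA_{\bar X}. \]
\end{example}

\begin{example}\label{ex:S4}
Let $\eta=-\frac12$, and let $A$ be the Matsuo algebra of the dual affine plane. The sum $s$ of its six points satisfies $sA=0$ and $(s,A)=0$, so $A$ is not simple. We have $A=\F s\oplus A^0$, where $A^0$ is non-degenerate of dimension $5$. Each $R_\ell$ annihilates $s$ and preserves $A^0$. By Theorem~\ref{th:main}, $DA_X=\so(A^0)$ for the set $X$ of all six points, and this Lie algebra is simple.
\end{example}

\end{document}
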